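\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\title{Stable Voting and Split Cycle Without a SAT Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split Cycle and Simple Stable Voting are two methods for choosing a winner when majority preferences are cyclic. Holliday, Moss\'e, Norman, Pacuit, and Wang showed that, in the absence of tied margins, the Simple Stable Voting winner is always a Split Cycle winner if there are at most 6 alternatives, and that this fails for every larger number. Their proof for 6 alternatives is a SAT computation, and their 7-alternative counterexample was checked by computer. In this paper, we prove both halves of the theorem by hand. An observation about the strongest edge leaving a set of alternatives settles the case of at most 5 alternatives and reduces that of 6 to two short cases. The result for 6 then lets us verify a modified 7-alternative counterexample with a table of thirteen rows.
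\end{abstract}

\section{Introduction}

When a group compares its options two at a time by majority vote, the results may form a cycle, so that every option loses to some other. Many voting methods respond by taking into account the \emph{margin} of each victory. Split Cycle \citep{HPa} disregards any victory that has the smallest margin in some cycle, calls the remaining victories \emph{defeats}, and selects the undefeated alternatives. Ranked Pairs \citep{Tideman}, Beat Path \citep{Schulze}, and River \citep{River} can all be viewed as ways of choosing among these alternatives.

Simple Stable Voting (SSV), due to \citet{HPb}, works by recursion instead. For each alternative $q$, it finds the alternative $p$ that would win if $q$ withdrew. Among the resulting pairs $(p,q)$, it takes the one with the greatest margin of $p$ over $q$ and elects that $p$. The related Stable Voting method adds the requirement that $p$ be undefeated. The following conjecture says that this requirement is redundant.

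\begin{conjecture}[\citealt{HPa}]\label{conj}
If no two margins are tied, then the SSV winner is a Split Cycle winner.
\end{conjecture}

\citet{HMNPW} determined exactly when the conjecture holds: it is true for up to 6 alternatives and false for each number from 7 on. They gave a traditional proof for up to 5 alternatives, remarking that it does not generalize. For 6 they used a SAT solver, confirming an exhaustive search by Yifeng Ding. For 7 the solver produced a counterexample, whose winner they checked with software. Later, \citet{DPT} proved that computing the SSV winner is PSPACE-complete; they reproduce the same counterexample. We know of no earlier computer-free treatment of either the 6-alternative case or the counterexample.

In this paper, we prove the full theorem without machine computation. Section~\ref{sec:six} treats up to 6 alternatives. It begins as the 5-alternative proof of \citet{HMNPW} does, by repeatedly passing from an alternative to the winner in its absence. The new step is to consider the strongest edges leaving two particular sets, which almost determines the shape of a smallest counterexample. Section~\ref{sec:seven} treats 7 or more alternatives. Our example is adapted from theirs, and our contribution there is a short verification.

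\section{Preliminaries}

Both methods can be defined from the margins alone.

\begin{definition}
An \emph{election} is a nonempty finite set $X$ of alternatives with a function $m\colon X^2\to\mathbb{Z}$ such that $m(p,q)=-m(q,p)$ and the values of $m$ on ordered pairs of distinct alternatives are all different. We call $m(p,q)$ the \emph{margin} of the pair $(p,q)$. If it is positive, there is an \emph{edge} $p\to q$. Of two edges or pairs, the one with greater margin is \emph{stronger}.
\end{definition}

Only the order of the margins will matter. Thus, elections represent exactly the \emph{linear ordinal margin matrices} of \citet{HMNPW}: given such a matrix, label its $2N$ pairs of distinct alternatives $-N,\dots,-1,1,\dots,N$ in increasing order. Moreover, every skew-symmetric matrix of even integers is the margin matrix of a profile of linear ballots \citep{Debord}, so after doubling $m$, every election arises from actual voters.

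We regard each nonempty $S\subseteq X$ as an election by restricting $m$, and we write $S-q$ for $S\setminus\{q\}$.

\begin{definition}
A \emph{return path} for an edge $p\to q$ is a directed path from $q$ to $p$, without repeated vertices, all of whose edges are stronger than $p\to q$. For $p,q\in S$, we say that $p$ \emph{defeats} $q$ in $S$ if $p\to q$ is an edge with no return path inside $S$. The \emph{Split Cycle winners} of $S$ are the alternatives undefeated in $S$.
\end{definition}

Clearly, a defeat in $S$ remains a defeat in any subset of $S$ containing both alternatives.

\begin{definition}
The \emph{SSV winner} $w(S)$ is defined by recursion. If $|S|=1$, it is the only member of $S$. Otherwise, the \emph{critical pairs} of $S$ are the pairs $(w(S-q),q)$ for $q\in S$. If $(p,q)$ is the strongest critical pair, then $w(S)=p$, and we call $q$ the \emph{witness} of $S$.
\end{definition}

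The word ``critical'' is borrowed from \citet{DPT}. Note that a critical pair may have a negative margin. From now on, ``$p$ wins $S$'' means $p=w(S)$.

\section{Proof of the Conjecture for $\leq 6$ Alternatives}\label{sec:six}

Our tool is an analogue of the familiar cut property of maximum spanning trees.

\begin{lemma}\label{cut}
Let $e$ be the strongest edge leaving a set $D\subseteq X$. Any return path for $e$ contains an edge that enters $D$ and is a defeat in $X$.
\end{lemma}

\begin{proof}
The path starts outside $D$ and ends inside, so one of its edges $e'$ enters $D$. A return path for $e'$ would have to leave $D$ by an edge stronger than $e'$ and hence stronger than $e$. There is no such edge.
\end{proof}

\begin{theorem}\label{six}
In every election with at most 6 alternatives, the SSV winner is a Split Cycle winner.
\end{theorem}

\begin{proof}
Suppose $X$ is a counterexample of minimum size, with $|X|\leq 6$. We use throughout that \emph{the winner of any proper subset of $X$ is undefeated in that subset}. In particular, if such a subset is a 3-cycle, its winner is the head of its weakest edge.

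Let $a=w(X)$, and let $b$ be the witness of $X$. Since $a$ is defeated in $X$ but wins $X-b$, it is $b$ that defeats $a$. Let $t=m(b,a)>0$, and call an edge \emph{heavy} if its margin exceeds $t$. Write $f(p)=w(X-p)$. The strongest critical pair of $X$ has margin $-t$, so
\begin{equation}\label{heavy}
p\to f(p)\text{ is a heavy edge for every }p\neq b.
\end{equation}

\medskip\noindent\textbf{Step 1: there are exactly 6 alternatives.}
Let $A$ consist of $a$ and everything reachable from $a$ along heavy edges. As $b$ defeats $a$, we have $b\notin A$. By \eqref{heavy}, $f$ maps $A$ into itself, so $f$ has a cycle $C\subseteq A$. This is a cycle of edges, so $|C|\geq 3$. Each member of $C$ wins $X-c$ for some $c\in C$. Hence
\begin{equation}\label{safe}
\text{no member of $C$ is defeated in $X$ by an alternative outside $C$.}
\end{equation}
In particular, $a\notin C$.

Let $a\to u$ be the strongest edge out of $a$. It is heavy by \eqref{heavy}, so $u\in A$, and any return path for it lies in $A$. If there were such a path, Lemma~\ref{cut} with $D=\{a\}$ would give a member of $A$ that defeats $a$. This is impossible, as $a$ wins $X-b$. So $a$ defeats $u$, and $u\notin C$ by \eqref{safe}.

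Thus $b,a,u$ are distinct and lie outside $C$. It follows that $|X|=6$, $|C|=3$, and $A=X-b=\{a,u\}\cup C$. No heavy edge enters $b$, so \emph{return paths for heavy edges never visit $b$}.

\medskip\noindent\textbf{Step 2: the edges at $a$.}
Since $b$ defeats $a$, we have $f(u)\neq a$, so $f(u)\in C$. By \eqref{heavy}, the strongest edge leaving $\{a,u\}$ is therefore heavy, and so it ends in $C$. By \eqref{safe}, it has a return path. By Lemma~\ref{cut}, some member of $C$ defeats $a$ or $u$ in $X$. As $a$ wins $A$, the defeated alternative is $u$. Consequently, both $f(a)$ and $w(A-a)$ belong to $C$.

Write $C=\{x,y,z\}$, where
\[
x=f(a),\qquad y=f(x),\qquad z=f(y),\qquad x=f(z).
\]
Since $x$ wins $X-z$, the heavy edge $a\to x$ has a return path in $\{a,u,x,y\}$, whose last edge can only be $y\to a$. Setting $\alpha=m(a,x)$ and $\beta=m(y,a)$, we get $t<\alpha<\beta$ (see Figure~\ref{shape}). There is no heavy edge $a\to z$: it would have no return path in $X-y$, because $a$ would have edges to all of $u,x,z$, and yet $z$ wins $X-y$. Thus,
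\begin{equation}\label{alpha}
m(a,c)\leq\alpha\quad\text{for all }c\in C.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={inner sep=2pt},
  alt/.style={circle,draw,minimum size=0.27in}]
\node[alt] (b) at (-2.2,0.9) {$b$};
\node[alt] (u) at (-2.2,-0.9) {$u$};
\node[alt] (a) at (0,0) {$a$};
\node[alt] (x) at (2.2,0.9) {$x$};
\node[alt] (y) at (2.2,-0.9) {$y$};
\node[alt] (z) at (4.4,0) {$z$};
\draw[->] (b) to node[fill=white] {$t$} (a);
\draw[->,very thick] (a) to (u);
\draw[->,very thick] (a) to node[fill=white] {$\alpha$} (x);
\draw[->,very thick] (y) to node[fill=white] {$\beta$} (a);
\draw[->,very thick] (x) to (y);
\draw[->,very thick] (y) to (z);
\draw[->,very thick] (z) to (x);
\end{tikzpicture}
\caption{Edges forced in a 6-alternative counterexample. Thick edges are heavy.}\label{shape}
\end{figure}

By \eqref{alpha}, any return path for $y\to a$ begins with $a\to u$. So if $a$ wins a set $S$ with $y\in S\subseteq A$, the witness of $S$ cannot be $u$ and must lie in $C$. Using \eqref{alpha} again,
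\begin{equation}\label{bound}
\text{if $a$ wins $S$ and $y\in S\subseteq A$, then every critical pair of $S$ has margin at most $\alpha$.}
\end{equation}

\medskip\noindent\textbf{Step 3: the witness of $A$.}
Let $q\in C$ be the witness of $A$. The critical pair $(w(A-a),a)$ has margin at least $-\alpha$ by \eqref{alpha}, whereas $(a,y)$ has margin $-\beta$. So $q$ is $x$ or $z$.

Let $S=A-q$, which $a$ wins. Then $(a,b)$ is a critical pair of $X-q$, with margin $-t$. But the winner of $X-q$ is $f(q)\neq a$. Hence the witness $r$ of $X-q$ satisfies
\begin{equation}\label{wit}
r\neq b\quad\text{and}\quad m(r,f(q))<t.
\end{equation}

\smallskip\noindent\emph{Case 1: $q=x$.} Here $S=\{a,u,y,z\}$ and $f(q)=y$. The return path for $y\to a$ in $S$ must be $a\to u\to y$, so $m(u,y)>\beta$. By \eqref{wit}, $r$ is $a$ or $z$. It is not $z$, because in $\{b,a,u,y\}$ no edge out of $y$ is as strong as $u\to y$, so $u$ defeats $y$ there. Hence $r=a$, and $y$ wins $\{b,u,y,z\}$. The return path for $u\to y$ in this set must be $y\to z\to u$, so $y$ also wins the 3-cycle $\{u,y,z\}$. Then $(y,a)$ is a critical pair of $S$ with margin $\beta>\alpha$, contradicting \eqref{bound}.

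\smallskip\noindent\emph{Case 2: $q=z$.} Here $S=\{a,u,x,y\}$ and $f(q)=x$. By \eqref{wit}, $r$ is $u$ or $y$. It is not $y$, because $a$ defeats $x$ in $\{b,a,u,x\}$. Hence $r=u$, so $m(u,x)<t$ and $x$ wins $\{b,a,x,y\}$. We will show that $f(u)=x$, which contradicts \eqref{heavy}.

The return path for $a\to x$ in $\{b,a,x,y\}$ must be $x\to y\to a$. So $m(x,y)>\alpha$, and $x$ wins the 3-cycle $\{a,x,y\}$. Thus $(x,u)$ is critical in $S$, and \eqref{bound} gives $m(x,u)\leq\alpha$.

Since $m(u,x)<t$, the return path for $y\to a$ in $S$ must be $a\to u\to y$, so $m(u,y)>\beta$. As $y$ wins $X-x$, the edge $u\to y$ has a return path, which can only begin with $y\to z$. So $m(y,z)>\beta$. Altogether,
\[
\mu:=\min\{m(x,y),\,m(y,z)\}>\alpha\geq m(x,u).
\]
As $x$ wins $X-a$, the edge $z\to x$ has a return path in $\{u,x,y,z\}$. There is no edge $y\to u$, so this path either begins with $x\to u$ or is $x\to y\to z$. Either way, $m(z,x)<\mu$.

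Now consider $\{a,x,y,z\}$. In this set, the only edge into $y$ comes from $x$, and both edges into $x$ have margin less than $\mu$. So neither $x\to y$ nor $y\to z$ has a return path in $X-u$. Hence $y$ and $z$ are defeated in $X-u$, and since $f(u)\in C$, we conclude that $f(u)=x$.
\end{proof}

\section{Counterexamples for $\geq 7$ Alternatives}\label{sec:seven}

Let $X=\{a,b,u,v,x,y,z\}$, with the margins in Table~\ref{margins}. We obtained this election from Figure~4 of \citet{HMNPW} by reversing four weak edges and reordering some margins.\footnote{Their $a,d,e,f,c,b,g$ correspond to our $a,b,u,v,x,y,z$. With the margins printed in their figure, the alternative that defeats $a$ is their $d$, rather than their $b$ as stated in the accompanying text.} Every edge into $b$ is weaker than $b\to a$, so $b$ defeats $a$ in $X$. We will show that $a$ nevertheless wins $X$.

\begin{table}[ht]
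\centering
\begin{tabular}{c|ccccccc}
 & $a$ & $b$ & $u$ & $v$ & $x$ & $y$ & $z$\\ \hline
$a$ &    &   & 19 & 7  & 11 &    &    \\
$b$ & 9  &   &    &    &    &    &    \\
$u$ &    & 1 &    & 18 &    & 13 &    \\
$v$ &    & 2 &    &    &    & 10 & 16 \\
$x$ &    & 3 & 6  & 17 &    & 14 &    \\
$y$ & 12 & 4 &    &    &    &    & 21 \\
$z$ & 8  & 5 & 20 &    & 15 &    &
\end{tabular}
\caption{The 7-alternative election. An entry in row $p$ and column $q$ is the margin of the edge $p\to q$.}\label{margins}
\end{table}

\subsection{Excluding Alternatives}

Theorem~\ref{six} spares us most of the recursion.

\begin{lemma}\label{exclude}
Let $S\subseteq X$ with $2\leq|S|\leq 6$. Then $w(S)$ is not
\begin{center}
\begin{tabular}{cl}
$a$ & if $b\in S$, or if $y\in S$ and $u\notin S$;\\
$b$ & if $a\notin S$;\\
$u$ & if $a\in S$ or $z\in S$;\\
$v$ & if $u\in S$ or $x\in S$;\\
$x$ & if $z\in S$ and $v\notin S$, or if $a\in S$ and $y\notin S$;\\
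$y$ & if $z\notin S$ and at least one of $u,x$ is in $S$;\\
$z$ & if $y\in S$, or if $v\in S$ and $u\notin S$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
By Theorem~\ref{six}, it suffices to see that the alternative, if present, is defeated in $S$. An edge $p\to q$ is a defeat in $S$ if it is stronger than all edges of $S$ into $p$, or stronger than all edges of $S$ out of $q$. The first test applies to $b\to a$, and to $a\to x$ when $y\notin S$. The second applies in all other cases, with $p$ the alternative assumed to be in $S$ (for $q=b$, with any $p\in S-b$).
\end{proof}

\subsection{Computing the Winner}

\begin{lemma}\label{rows}
The winners listed in Table~\ref{winners} are correct.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{rlcclrl}
\toprule
Row & Set $S$ & Winner & Rivals & Critical pair & Margin & Stronger pairs of rivals\\
\midrule
1  & $\{a,u,x,y\}$   & $a$ & $x$   & $(a,x)$     & 11    & $(x,y)$\\
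2  & $\{a,u,v,x,y\}$ & $a$ & $x$   & $(a,v)$ [1] & 7     & $(x,y)$, $(x,v)$ [1]\\
3  & $\{v,x,y,z\}$   & $x$ & $y$   & $(x,y)$     & 14    & $(y,z)$\\
4  & $\{u,v,x,y,z\}$ & $x$ & $y$   & $(x,u)$ [3] & 6     & $(y,z)$\\
5  & $\{a,v,x,y,z\}$ & $y$ & $x$   & $(y,v)$     & $-10$ & $(x,v)$, $(x,y)$\\
6  & $\{b,u,v,x,z\}$ & $z$ & $x$   & $(z,x)$     & 15    & $(x,v)$\\
7  & $\{a,b,v,x,y\}$ & $x$ & $b$   & $(x,b)$     & 3     & $(b,a)$\\
\midrule
8  & $X-a$ & $x$ & $y$   & $(x,b)$ [4] & 3  & $(y,z)$, $(y,b)$ [4]\\
9  & $X-u$ & $y$ & $b,x$ & $(y,b)$ [5] & 4  & $(b,a)$, $(x,v)$, $(x,y)$\\
10 & $X-v$ & $y$ & $b$   & $(y,a)$     & 12 & none\\
11 & $X-x$ & $y$ & $b$   & $(y,a)$     & 12 & none\\
12 & $X-y$ & $z$ & $b$   & $(z,a)$ [6] & 8  & $(b,a)$\\
13 & $X-z$ & $x$ & $b$   & $(x,u)$ [7] & 6  & $(b,a)$\\
\bottomrule
\end{tabular}
\caption{SSV winners of subsets. A bracketed number after a pair $(p,q)$ is the earlier row giving the winner of $S-q$.}\label{winners}
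\end{table}

\begin{proof}
Each row records three facts.
\begin{enumerate}
\item Lemma~\ref{exclude} excludes every member of $S$ except the listed winner and rivals.
\item The pair $(p,q)$ in the fifth column is critical. Either the bracketed row shows that $p$ wins $S-q$, or Lemma~\ref{exclude} excludes every other member of $S-q$.
\item The last column lists all pairs $(r,s)$ in $S$ that begin with a rival and are stronger than $(p,q)$. None is critical. Either the bracketed row shows that $r$ does not win $S-s$, or Lemma~\ref{exclude} does.
\end{enumerate}
By the last two facts, no rival wins $S$. By the first, the listed winner does.

In row 5, for example, Lemma~\ref{exclude} excludes $a$, $v$, and $z$. It leaves only $y$ in $\{a,x,y,z\}$, so $(y,v)$ is critical, with margin $-10$. The pairs $(x,a)$ and $(x,z)$ are weaker than this, and the lemma excludes $x$ once $v$ or $y$ is deleted.
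\end{proof}

\begin{theorem}\label{seven}
For every $n\geq 7$, there is an election with $n$ alternatives whose SSV winner is not a Split Cycle winner.
\end{theorem}

\begin{proof}
First we show that $a$ wins $A=X-b$. By row 2, the pair $(a,z)$ is critical in $A$, with margin $-8$. By rows 4 and 5, the winners of $A-a$ and $A-u$ are $x$ and $y$. By Lemma~\ref{exclude}, the winners of $A-v$ and $A-x$ lie in $\{a,y\}$, and that of $A-y$ lies in $\{a,z\}$. So any critical pair of $A$ not beginning with $a$ is one of $(x,a)$, $(y,u)$, $(y,v)$, $(y,x)$, $(z,y)$. These all have margin at most $-10$, so $a$ wins $A$.

Together with rows 8--13, this gives all the critical pairs of $X$:
\[
\begin{array}{l|ccccccc}
\text{pair} & (a,b) & (x,a) & (y,u) & (y,v) & (y,x) & (z,y) & (x,z)\\ \hline
\text{margin} & -9 & -11 & -13 & -10 & -14 & -21 & -15
\end{array}
\]
Hence $a$ wins $X$, although $b$ defeats it.

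To pass from a counterexample to one with an additional alternative $\ell$, give every old alternative an edge to $\ell$, using new distinct margins. Since $\ell$ lies on no cycle, $b$ still defeats $a$. We claim that $w(S\cup\{\ell\})=w(S)$ for every nonempty set $S$ of old alternatives.\footnote{This is an instance of independence of Smith-dominated alternatives; see \citet{HPb}.} This is clear if $|S|=1$. For larger $S$, induction shows that the critical pairs of $S\cup\{\ell\}$ are those of $S$ together with $(w(S),\ell)$, and the strongest of these begins with $w(S)$. So $a$ still wins.
\end{proof}

\section{Conclusion and Future Directions}

Theorems~\ref{six} and~\ref{seven} recover the exact range in which Conjecture~\ref{conj} holds, and their proofs indicate why the threshold is so high. A smallest counterexample needs a winner $a$, an alternative $b$ that defeats it, an alternative $u$ that it defeats, and a cycle disjoint from all three. With only six alternatives, these roles leave no room for the recursion to elect $a$.

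\citet{HMNPW} report further computational results that we have not reproved. One is that a counterexample with a unique Split Cycle winner first appears at 8 alternatives. Since the construction of $C$ and $u$ in Step~1 applies to any counterexample with no smaller one inside it, it may offer a starting point for a traditional proof of that result too.

\begin{thebibliography}{9}

\bibitem[Debord(1987)]{Debord}
Debord, B. 1987. Caract\'erisation des matrices des pr\'ef\'erences nettes et m\'ethodes d'agr\'egation associ\'ees. \emph{Math\'ematiques et sciences humaines}, 97: 5--17.

\bibitem[Dickey et~al.(2026)]{DPT}
Dickey, E.; Psomas, A.; and Terzoglou, A. 2026. Stable Voting is PSPACE-Complete. arXiv:2607.14366.

\bibitem[D\"oring et~al.(2025)]{River}
D\"oring, M.; Brill, M.; and Heitzig, J. 2025. The River Method. arXiv:2504.14195.

\bibitem[Holliday et~al.(2026)]{HMNPW}
Holliday, W.~H.; Moss\'e, M.; Norman, C.; Pacuit, E.; and Wang, C. 2026. Stable Voting and the Splitting of Cycles. In \emph{Proceedings of the AAAI Conference on Artificial Intelligence}, volume 40, 17040--17049. Cited from arXiv:2512.00616.

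\bibitem[Holliday and Pacuit(2023a)]{HPa}
Holliday, W.~H.; and Pacuit, E. 2023a. Split Cycle: a new Condorcet-consistent voting method independent of clones and immune to spoilers. \emph{Public Choice}, 197: 1--62.

\bibitem[Holliday and Pacuit(2023b)]{HPb}
Holliday, W.~H.; and Pacuit, E. 2023b. Stable Voting. \emph{Constitutional Political Economy}, 34: 421--433. Extended version, arXiv:2108.00542.

\bibitem[Schulze(2011)]{Schulze}
Schulze, M. 2011. A new monotonic, clone-independent, reversal symmetric, and Condorcet-consistent single-winner election method. \emph{Social Choice and Welfare}, 36: 267--303.

\bibitem[Tideman(1987)]{Tideman}
Tideman, T.~N. 1987. Independence of Clones as a Criterion for Voting Rules. \emph{Social Choice and Welfare}, 4: 185--206.

\end{thebibliography}

\end{document}
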